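# Finitely presented covers of contracting groups: a proof by lifting triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benli, Grigorchuk and de la Harpe proved that if a standard contracting cover of a contracting self-replicating group is large, or contains a non-abelian free group, then the same is true of every finitely presented cover. We give a short direct proof. Present the given cover by relations of the form $tt'=t''$. At a deep level of the tree, these become defining relations of the standard cover.

## 1. Introduction

A *cover* of a group $G$ is a group $E$ with an epimorphism $E\to G$. A group is *large* if a subgroup of finite index maps onto a non-abelian free group. The other terms are defined in Section 2.

**Theorem A.** *Let $G$ be a finitely generated, contracting, self-replicating self-similar group, and let $G_0$ be any standard contracting cover of $G$. Then every finitely presented cover $E$ of $G$ has a subgroup of finite index that maps onto $G_0$. In particular, if $G_0$ contains a non-abelian free group then so does $E$, and if $G_0$ is large then so is $E$.*

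This contains the main theorem of Benli, Grigorchuk and de la Harpe [3, Theorems 1.9 and 2.14]. Their hypothesis that $G$ acts faithfully is not needed.

### Previous work

Largeness of the finitely presented covers of the first Grigorchuk group follows from work of Grigorchuk and de la Harpe [7]. Erschler [5] proved that those of the Basilica group contain non-abelian free groups. The only proof of the general theorem that I know is the one in [3], which builds on Nekrashevych [9, §2.13] and Bartholdi [1]. It has four stages.

1. Show that $G_0$ is itself a contracting, self-replicating group (Propositions 2.7 and 2.9).
2. Identify the kernel of $G_0\to G$, so as to express $G$ as a limit of quotients $G_n$ of $G_0$ (Lemma 2.12).
3. Embed $G_n$ in a wreath product of $G_{n-1}$, and transfer the properties of $G_0$ to each $G_n$ by induction (Lemma 2.13 and Theorem 2.14).
4. Show that a finitely presented cover of a limit of marked groups covers almost all terms of the sequence (Proposition 3.3).

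The scheme is repeated in [3, §4] for Grigorchuk's groups $G_\omega$. Approximating sequences are also the method of recent work on covers of topological full groups [4].

### What is new

We write down the map from a finite-index subgroup of $E$ to $G_0$ by an explicit formula. There are no approximating groups and no limit. We need neither contraction of $G_0$ nor any information about the kernel of $G_0\to G$. Contraction is applied only in $G$, to the images of the generators of $E$. The whole proof is Section 3, and it quotes no results.

Two ingredients are old. Triangular presentations are classical. The fact that sections preserve relations of length three is used in [9, 1, 3] to construct the contracting cover. The new step is to apply this fact to a triangular presentation of $E$ itself.

The last two sections are supplements. Section 4 applies the same two lemmas to the groups $G_\omega$ and to groups of bounded automata. Section 5 gives a universal contracting cover that is not self-replicating. The authors of [3] expected such an example but did not know one.

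## 2. Definitions

**Self-similar groups.** Let $X$ be a finite alphabet with at least two letters. A *self-similar group* is a group $G$ with a homomorphism $G\to G\wr\operatorname{Sym}(X)$. Iterating it gives a right action $v\mapsto v^g$ on the tree $X^*$ and *sections* $g|_v\in G$. They satisfy $g|_\varnothing=g$ and

$$
(gh)|_v=g|_v\,h|_{v^g},\qquad g|_{vy}=(g|_v)|_y,\qquad (vy)^g=v^g\,y^{g|_v}. \tag{1}
$$

The group is *self-replicating* if for all $x\in X$ and $g\in G$ there is $h\in G$ with $x^h=x$ and $h|_x=g$.

It is *contracting* if there is a finite set that contains $g|_v$ for each $g$ and all sufficiently long $v$ (depending on $g$). The smallest such set is the *nucleus* $N$. It consists of the elements that equal $g|_v$ for some $g$ and infinitely many $v$. Hence $1\in N=N^{-1}$, and $N$ is closed under taking sections.

**Triangular presentations.** For a subset $S$ of a group, put

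$$
U(S)=\big\langle\, [s]\ \ (s\in S)\ \big|\ [s][s']=[ss']\ \text{ whenever } s,\,s',\,ss'\in S\,\big\rangle .
$$

*Evaluation* is the homomorphism $[s]\mapsto s$. The group $U(N)$ is the *universal contracting cover* of [3, Definition 2.5].

**Words.** A *word* is a finite sequence $w=(s_1,\dots,s_k)$ of elements of a self-similar group. It acts on $X^*$ through its value $s_1\cdots s_k$. Its section at $v$ is the word

$$
w|_v=\big(s_1|_v,\ s_2|_{v^{s_1}},\ \dots,\ s_k|_{v^{s_1\cdots s_{k-1}}}\big).
$$

The rules (1) hold for words, with concatenation as the product. If all letters of $w$ lie in $S$, we write $[w]=[s_1]\cdots[s_k]\in U(S)$.

**Standard contracting covers.** Let $G$ be as in Theorem A. Then $N$ generates $G$. Indeed, by finite generation and (1), all sections at a sufficiently long $v$ lie in $\langle N\rangle$, and by self-replication every element is a section at $v$.

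For each $x\in X$ and $s\in N$ we can therefore choose a word $h_{x,s}$ over $N$ whose value fixes $x$ and has section $s$ at $x$. The associated *standard contracting cover* $G_0$ is the quotient of $U(N)$ by the relations

$$
\big[\,h_{x,s}|_{xy}\,\big]=\big[\,s|_y\,\big]\qquad(x\in X,\ s\in N,\ y\in X^*). \tag{2}
$$

This is [3, Definition 2.8] written out. There one kills all sections of $[h_{x,s}|_x]\,[s]^{-1}$, and the section of that element at $y$ is $[h_{x,s}|_{xy}]\,[s|_y]^{-1}$.

## 3. The proof

**Lemma 1.** *Every finite subset of a finitely presented group $E$ lies in a finite set $T$ that generates $E$ as a monoid and for which evaluation $U(T)\to E$ is an isomorphism.*

*Proof.* Take a finite presentation whose generators include the given elements. Let $T$ consist of $1$, the generators, their inverses, and the values of all prefixes of the relators. In $U(T)$ we have $[1]=1$, and $[z^{-1}]=[z]^{-1}$ for each generator $z$. By induction on length, the symbol of each prefix is the product of the symbols of its letters. So the elements $[z]$ generate $U(T)$ and satisfy the relators, and $z\mapsto[z]$ is inverse to evaluation. ∎

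Given a homomorphism $p$ from $E$ to a self-similar group $\Gamma$, we let $E$ act on $X^*$ through $p$. We write $E_v$ for the stabiliser of $v$, which has finite index, and $e|_v$ for $p(e)|_v\in\Gamma$.

**Lemma 2.** *Let $T$ be as in Lemma 1. Suppose that $S\subset\Gamma$ contains $t|_v$ for all $t\in T$ and $v\in X^n$. Then for each $v\in X^n$ there is a homomorphism $f_v:E_v\to U(S)$ such that*

$$
f_v(t_1\cdots t_k)=\big[\,(p(t_1),\dots,p(t_k))|_v\,\big] \tag{3}
$$

*whenever $t_1,\dots,t_k\in T$ and their product fixes $v$.*

*Proof.* Let $t\in T$ permute the set $U(S)\times X^n$ by

$$
(u,v)\longmapsto\big(u\,[t|_v],\ v^t\big).
$$

If $t,t',tt'\in T$, then

$$
t|_v\cdot t'|_{v^t}=(tt')|_v
$$

is an equation among three elements of $S$, so it gives a defining relation of $U(S)$. Hence the permutations satisfy the defining relations of $U(T)=E$, and they define a right action of $E$. An element $t_1\cdots t_k\in E_v$ acts on $U(S)\times\{v\}$ as right multiplication by the right-hand side of (3). Thus $f_v$ is well defined and is a homomorphism. ∎

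**Proof of Theorem A.** Let $p:E\to G$ be the epimorphism. Choose $T$ as in Lemma 1, containing a preimage of each element of $N$. By contraction there is $n$ such that $t|_v\in N$ for all $t\in T$ and $v\in X^n$. Fix $x\in X$. Lemma 2 gives a homomorphism

$$
f:E_{x^n}\longrightarrow U(N)\longrightarrow G_0 .
$$

We show that $f$ is onto.

Let $\sigma$ be the substitution on words over $N$ that replaces each letter $s$ by the word $h_{x,s}$. For every such word $w$ and every $y\in X^*$,

$$
(xy)^{\sigma w}=x\,y^{w}
\qquad\text{and}\qquad
\big[(\sigma w)|_{xy}\big]=\big[w|_y\big]\ \text{ in } G_0 . \tag{4}
$$

For a single letter, these are the choice of $h_{x,s}$ and the relation (2). They pass to concatenations, because

$$
(\sigma w\,\sigma w')|_{xy}=(\sigma w)|_{xy}\,(\sigma w')|_{x\,y^{w}}
\qquad\text{and}\qquad
(ww')|_y=w|_y\,w'|_{y^w}.
$$

Let $s\in N$. Applying (4) $n$ times, we see that the word $\sigma^n s$ fixes $x^n$ and that

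$$
\big[(\sigma^n s)|_{x^n}\big]=[s]\ \text{ in } G_0. \tag{5}
$$

Lift each letter of $\sigma^n s$ to $T$, and let $e$ be the product of the lifts. Then $e\in E_{x^n}$, and $f(e)=[s]$ by (3) and (5). So $f$ is onto.

Finally, containing a non-abelian free group and being large both pass from a quotient to the group, and from a finite-index subgroup to the group. ∎

*Remarks.* The substitution $\sigma$ is in the spirit of Lysenok's [8].

Theorem 2.14 of [3] also records that its auxiliary groups $G_n$ contain non-abelian free groups when $G_0$ does. This too follows from (5). By definition, $G_n$ is the image of $G_0$ under the $n$-th iterated wreath recursion. The coordinate at $x^n$ maps the stabiliser of $x^n$ in $G_n$ to $G_0$, and (5) says that this map is onto.

## 4. Two more applications of the lemmas

We use two elementary observations.

**(a)** *If $A$ and $B$ are subgroups with $A\cap B=1$, then $U(A\cup B)=A*B$.*

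Indeed, if $s,s',ss'\in A\cup B$, then two of them lie in the same subgroup, and so the third does too.

**(b)** *Let $A,B_0,B_1,\dots$ be subgroups of $\operatorname{Aut}(X^*)$. Suppose that the first-level sections of elements of $A$ are trivial, and that those of elements of $B_n$ lie in $A\cup B_{n+1}$. Then each $g\in\langle A,B_0\rangle$ has all its level-$n$ sections in $A\cup B_n$, for all large $n$.*

This is the usual halving argument [6]. A first-level section of an alternating product of $\ell$ factors from $A$ and $B_n$ is a product of at most $\lceil\ell/2\rceil$ factors from $A$ and $B_{n+1}$.

We also recall that, for finite $A$ and $B$, the kernel of $A*B\to A\times B$ is free of rank $(|A|-1)(|B|-1)$ [10, I.1.3, Proposition 4].

### The groups $G_\omega$

Let $X=\{\mathtt 0,\mathtt 1\}$, let $a$ flip the first letter, and put $A=\{1,a\}$. Let $V$ be the Klein four-group. Regard $\omega\in\{0,1,2\}^{\mathbb N}$ as a sequence $\omega_1,\omega_2,\dots$ of epimorphisms $V\to A$, of which there are three.

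For $z\in V$ and $n\ge0$, let $z_n$ be the tree automorphism that fixes the first level and has

$$
z_n|_{\mathtt 0}=\omega_{n+1}(z),\qquad z_n|_{\mathtt 1}=z_{n+1}.
$$

Put $B_n=\{z_n:z\in V\}$. Grigorchuk's group [6] is $G_\omega=\langle A,B_0\rangle$. The following gives [3, Theorem 4.5].

**Theorem B.** *If $\omega$ is not eventually constant, then every finitely presented cover $E$ of $G_\omega$ has a finite-index subgroup that maps onto $A*V$. In particular, $E$ is large.*

*Proof.* The hypothesis gives $B_n\cong V$ for all $n$. Choose $T$ as in Lemma 1, containing preimages of the elements of $A\cup B_0$. By (a), (b) and Lemma 2 with $\Gamma=\operatorname{Aut}(X^*)$, we obtain a homomorphism $f_v:E_v\to A*B_n$, where $v=\mathtt 1^n$ and $n$ is large.

Ignore identity letters in words. Each letter of $A\cup B_{k+1}$ is the section at $\mathtt 1$ of a word over $A\cup B_k$ that fixes $\mathtt 1$. For $z_{k+1}$ use $(z_k)$, and for $a$ use $(a,z_k,a)$ with $\omega_{k+1}(z)=a$. By concatenation, the same holds for every word over $A\cup B_{k+1}$.

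Iterating, each letter of $A\cup B_n$ is the section at $v$ of a word over $A\cup B_0$ that fixes $v$. So $f_v$ is onto, by (3). ∎

### Bounded automata

When $U(S)$ is virtually free, one can prove largeness without checking surjectivity.

A tree automorphism is *bounded automatic* if it has finitely many distinct sections and the number of vertices of level $n$ with non-trivial section is bounded in $n$. For the next result only, we quote a theorem of Bartholdi, Kaimanovich and Nekrashevych [2, Theorem 3.3]:

> Every finitely generated group of bounded automatic automorphisms embeds in $M\wr\operatorname{Sym}(Y)$ for some finite alphabet $Y$.

Here $M=\langle A,B\rangle\le\operatorname{Aut}(Y^*)$, and $A=\operatorname{Sym}(Y)$ acts on the first letter. For a fixed letter $o$, the finite group $B$ consists of all $b$ with $o^b=o$, $b|_o=b$, and $b|_y\in A$ for all letters $y\ne o$. Note that $A\cap B=1$. Bartholdi [1] uses this reduction, with the cover $A*B$, for the Farrell–Jones conjectures.

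**Theorem C.** *Let $H$ be a finitely generated group of bounded automatic automorphisms that is not virtually abelian. Then every finitely presented cover $E$ of $H$ is large.*

*Proof.* A finite-index subgroup of $E$, which is again finitely presented, maps to $M^Y$. In some coordinate its image is not virtually abelian. So we may assume that we have a homomorphism $p:E\to M$ whose image is not virtually abelian.

By (a), (b) and the two lemmas, for some $n$ there are homomorphisms $f_v:E_v\to A*B$ for all $v\in Y^n$. By (3), $f_v(e)$ evaluates to $e|_v$.

Let $K$ be the intersection of these $E_v$. The group $p(K)$ embeds in the product of the groups $K|_v=\{e|_v:e\in K\}$, so some $K|_v$ is not virtually abelian. Then neither is $f_v(K)$, which maps onto it. As a subgroup of $A*B$, the group $f_v(K)$ has a free subgroup of finite index, and this must be non-abelian. Hence $E$ is large. ∎

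Theorem C covers the six named groups of [3, Examples 2.16–2.21]: the Grigorchuk, Basilica, Gupta–Sidki, Fabrykowski–Gupta and Hanoi Towers groups, and $\operatorname{IMG}(z^2+i)$. Their defining recursions show that they are bounded automatic. As recalled there, each is an infinite torsion group or has superpolynomial growth, so none is virtually abelian. No nucleus has to be computed.

## 5. The relations (2) cannot be dropped

Theorem A is false with $U(N)$ in place of $G_0$.

Take $G=\mathbb Z$ and $X=\{\pm1,\pm2,\pm3,\pm4,27\}$, a complete set of residues modulo $9$. Define $x^g\in X$ and $g|_x\in\mathbb Z$ by

$$
x+g=x^g+9\,(g|_x).
$$

This is a self-similar structure. An integer $g$ fixes a letter exactly when $9$ divides $g$, and its section there is then $g/9$. So the structure is faithful and self-replicating.

If $|g|\ge4$, each first-level section of $g$ has absolute value at most $(|g|+31)/9<|g|$. If $0<|g|\le3$, then $g|_x=3$ when $x=27$, and $g|_x=-3$ when $x^g=27$. In all other cases $g|_x\in\{0,\pm1\}$. Also $1|_4=1$ and $3|_{27}=3$. Thus $G$ is contracting, with nucleus

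$$
N=\{0,\pm1,\pm3\}.
$$

A sum of two odd numbers is even, so the relations of $U(N)$ say only that $[0]$ is trivial and $[-s]=[s]^{-1}$. Therefore $U(N)$ is free of rank two. But $\mathbb Z$ is a finitely presented cover of itself and contains no non-abelian free group.

It follows that $U(N)$, with its self-similar structure $[w]|_v=[w|_v]$ from [3], is not self-replicating. If it were, we could choose the words $h_{x,s}$ so that (2) already held in $U(N)$. Then $U(N)$ would be a standard contracting cover, contradicting Theorem A. This confirms the expectation stated in [3] just before Definition 2.8.
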